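# Uniqueness and nondegeneracy of the Hardy–Sobolev extremal on the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $n\ge3$ and every $0<s<2$, the Hardy–Sobolev inequality on the half-space with its singularity on the boundary has a unique extremal up to multiples and dilations, and that this extremal is nondegenerate. The same holds with a Hardy potential in explicit parameter ranges that reach the Hardy constant $n^2/4$. The extremals are neither explicit nor radial, and the proof replaces Sturm oscillation theory by correlation inequalities of FKG type. We also determine exactly when extremals exist for $n=3$, $s=0$, the case left open by Ghoussoub and Robert.

## 1. Introduction

Let $n\ge3$, $\mathbb R^n_+=\{x_1>0\}$, $0\le s<2$, $\gamma<n^2/4$ and $p+1=\frac{2(n-s)}{n-2}$. Put
$$
\|u\|_\gamma^2=\int_{\mathbb R^n_+}|\nabla u|^2-\gamma\frac{u^2}{|x|^2},\qquad
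\mu_{\gamma,s}=\inf_{0\ne u\in D^{1,2}(\mathbb R^n_+)}\frac{\|u\|_\gamma^2}{\big(\int|x|^{-s}|u|^{p+1}\big)^{2/(p+1)}},
$$
where $D^{1,2}$ is the completion of $C_c^\infty$. A suitable multiple of any extremal solves
$$
-\Delta u-\frac{\gamma}{|x|^2}u=\frac{u^p}{|x|^s},\qquad u>0,\qquad u\in D^{1,2}(\mathbb R^n_+), \tag{1.1}
$$
and its linearized operator $-\Delta-\gamma|x|^{-2}-p|x|^{-s}u^{p-1}$ has Morse index one. Solutions of (1.1) are the bubbles of Hardy–Sobolev and Caffarelli–Kohn–Nirenberg problems on smooth domains with a boundary singularity [12, 13, 14].

**Known results.** On $\mathbb R^n$ with $\gamma\ge0$, the extremals are radial and explicit (Lieb [19], Chou–Chu [5]) and nondegenerate (see Robert [22]). The sharp range of symmetry is due to Dolbeault–Esteban–Loss [6]. On the half-space the following is known.

* Extremals exist if $s>0$, or if $s=0$, $\gamma>0$ and $n\ge4$. See Egnell [8] for $\gamma=0$, and Bartsch–Peng–Zhang [1], Chern–Lin [4] and Ghoussoub–Robert [14, Prop. 1.2]. There are none if $s=0$ and $\gamma\le0$. The case $n=3$, $s=0$, $\gamma>0$ is left open in [14].
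* Solutions of (1.1) are axially symmetric [4, 13, 14], and their asymptotics at $0$ and $\infty$ are known [14, Thm. 1.4].

Symmetry reduces (1.1) only to a PDE in two variables. As far as I know, neither uniqueness nor nondegeneracy has been proved for any value of the parameters. The recent uniqueness theorems for the Lane–Emden equation in bounded convex domains [23, 24] are planar and do not apply to (1.1).

**Theorem 1.** *Let $n\ge3$ and $0<s<2$, and assume one of the following:*

* (i) $\gamma=0$;
* (ii) $0\le\gamma<n^2/4$ *and* $s\ge n/(n-1)$;
* (iii) $(n-2)^2/4\le\gamma<n^2/4$ *and* $s\ge4/n$.

*Then (1.1) has exactly one solution $u$ of Morse index one, up to the dilations $u_\varepsilon=\varepsilon^{-(n-2)/2}u(\cdot/\varepsilon)$. In particular, the extremals for $\mu_{\gamma,s}$ are exactly the functions $Au_\varepsilon$ with $A\neq0$, $\varepsilon>0$. The kernel of the linearized operator in $D^{1,2}(\mathbb R^n_+)$ is spanned by $x\cdot\nabla u+\frac{n-2}2u$.*

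**Corollary 2.** *Under the same assumptions there is $c>0$ such that, for all $f\in D^{1,2}(\mathbb R^n_+)$,*
$$
\|f\|_\gamma^2-\mu_{\gamma,s}\Big(\int|x|^{-s}|f|^{p+1}\Big)^{\frac2{p+1}}\ge c\inf_{A\in\mathbb R,\ \varepsilon>0}\|f-Au_\varepsilon\|_\gamma^2 .
$$

**Theorem 3.** *Let $n=3$, $s=0$ and $\gamma<9/4$. Then $\mu_{\gamma,0}$ is attained if and only if $\gamma>\gamma_*$, where $\gamma_*\approx0.65$ is the unique root in $(0,9/4)$ of*
$$
\sum_{k=0}^\infty\Big[\Big(1-\frac{4\gamma}{(4k+3)^2}\Big)^{-1/2}-1\Big]=\frac14 .
$$

Theorem 1 is the main result. It settles the classical case $\gamma=0$ for all $n$ and all $0<s<2$. It does not cover $\gamma<0$, or $\gamma>0$ outside (ii) and (iii), and it does not exclude solutions of higher Morse index. Theorem 3 is a short application of work of Druet [7].

**Method.** In cylindrical variables, every solution is log-supermodular (§3). Consequently a symmetric zero mode, divided by the first eigenfunction, can be chosen monotone in both variables. The FKG inequality then fixes the sign of a large family of its integrals (§4). Together with a differential Harnack inequality (§5), these signs contradict linearized Pohozaev identities (§6). Uniqueness follows by continuation in the parameters (§7), following the strategy of Frank–Lenzmann [10].

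## 2. The problem on the cylinder

Until §8 we assume $0<s<2$. Set
$$
a=\frac{n-2}2,\qquad b=\frac2{p-1},\qquad \lambda=a^2-\gamma,\qquad \nu=\sqrt{n^2/4-\gamma}.
$$
Then $2-s=2a/b$ and $b>a$. The conditions on $s$ in (ii) and (iii) read $b\ge2a+1$ and $b\ge a+1$.

Write $u=|x|^{-a}v(t,\omega)$ with $t=\log|x|$ and $\omega=x/|x|$. On $M=\mathbb R\times S^{n-1}_+$, problem (1.1) becomes the subcritical problem
$$
-\Delta v+\lambda v=v^p,\qquad v>0,\qquad v\in H^1_0(M). \tag{2.1}
$$
The norm $\|f\|^2=\int|\nabla f|^2+\lambda f^2$ is equivalent to the $H^1$ norm, and $\|f\|^2\ge\nu^2\int f^2$.

Let $\theta$ be the angle between $\omega$ and $e_1$. A function is *symmetric* if it depends only on $|t|$ and $\theta$. We regard such functions as defined on
$$
Q=[0,\infty)\times[0,\pi/2),\qquad\text{where}\quad \Delta=\partial_t^2+\partial_\theta^2+2a\cot\theta\,\partial_\theta .
$$
Integrals over $Q$ use the product measure $\sin^{2a}\theta\,dt\,d\theta$, and $\int_\partial f=\int_0^\infty f(t,\pi/2)\,dt$. A function on $Q$ is *decreasing* if it is nonincreasing in each variable.

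For a solution $v$ of (2.1), put
$$
w=\log v,\qquad U=v^{p-1},\qquad L_0=-\Delta+\lambda-U,\qquad L=-\Delta+\lambda-pU .
$$
Both operators have essential spectrum $[\nu^2,\infty)$. We have $L_0v=0$, so $L_0\ge0$ with kernel $\mathbb Rv$. Also $Lv=-(p-1)v^p$.

**Lemma 2.1.** *After a translation in $t$, $v$ is symmetric, and $v_t,v_\theta<0$ in the interior of $Q$. Moreover $v\asymp e^{-\nu|t|}\cos\theta$, and $v\in C^3(\overline M)$ with derivatives $O(e^{-\nu|t|})$. An eigenfunction $f$ of $L$ with eigenvalue $\le0$ satisfies $|f|\le Cv$, and $f\in C^2(\overline M)$ with derivatives $O(e^{-\nu|t|})$.*

*Proof.* By [14, Thm. 1.4], $u$ is asymptotic to positive multiples of $x_1|x|^{-n/2+\nu}$ at $0$ and of $x_1|x|^{-n/2-\nu}$ at infinity. Hopf's lemma and Schauder estimates give the bounds on $v$. For $f$, compare for large $|t|$ with the supersolution $e^{-\nu|t|}(1-e^{-\epsilon|t|})\cos\theta$, where $0<\epsilon<(p-1)\nu$, and use Schauder estimates again.

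Symmetry follows from the standard moving plane argument. Let $R$ be either the reflection $t\mapsto2\tau-t$, with cap $\Sigma=\{t>\tau\}$, or the reflection in $e^\perp$ for a unit vector $e$ with $e\cdot e_1>0$, with cap $\Sigma=\{\omega\cdot e<0\}$. Testing with $g=(v-v\circ R)_+1_\Sigma$ gives $\|g\|^2\le p\int Ug^2$. Hence $g=0$ whenever $\int_{\{g>0\}}v^{p+1}$ is small.

This starts the procedure, for $\tau$ large or $e$ near $e_1$. With the strong maximum principle it also continues the procedure, until $v=v\circ R$ on $\Sigma$. In the first family this equality must occur, since $v$ decays. In the second, the boundary condition prevents it while $e\cdot e_1>0$, and letting $e\cdot e_1\to0$ gives axial symmetry. Hopf's lemma gives the strict inequalities. ∎

From now on $v$ is symmetric. Let $L'=L+2a/\sin^2\theta$, which is the action of $L$ on spherical harmonics of degree one on $S^{n-2}$. Differentiating (2.1) gives
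$$
Lv_t=0,\qquad L'v_\theta=0 .
$$
For symmetric $f,z$ with enough decay and $f=0$ on $\partial M$, Green's formula reads
$$
\int fLz-\int_\partial zf_\theta=\int zLf. \tag{2.2}
$$

**Lemma 2.2.** *The quadratic form of $L$ is nonnegative on $H^1_0(M\cap\{t>0\})$. Every element of $\ker L$ is the sum of a multiple of $v_t$ and a symmetric function.*

*Proof.* On $\{t>0\}$, $-v_t$ is a positive Dirichlet eigenfunction with eigenvalue $0$, so it is the first one. This proves the first statement and identifies the part of the kernel that is odd in $t$.

On harmonics of degree $\ge1$ on $S^{n-2}$ we have $L\ge L'$. Suppose $L'$ has a lowest eigenvalue $\Lambda\le0$, with eigenfunction $g>0$. Green's formula with $-v_\theta$ and Hopf's lemma give $\Lambda\int g|v_\theta|=\int_\partial g_\theta v_\theta>0$, a contradiction. ∎

Let $\Lambda_1<\Lambda_2$ be the first two min–max values of $L$ on symmetric functions. Then $\Lambda_1<0$; let $\Phi>0$ be its eigenfunction. If $v$ has Morse index one, then $\Lambda_2\ge0$. Sections 3–6 prove the following.

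**Proposition 2.3.** *Under (i), (ii) or (iii), no solution of (2.1) has $\Lambda_2=0$.*

## 3. Log-supermodularity

Let $\wedge$ and $\vee$ be the coordinatewise minimum and maximum on $Q$. For $f,g\ge0$ write
$$
f\preceq g\quad\text{if}\quad f(x)g(y)\le f(x\wedge y)\,g(x\vee y)\quad\text{for all }x,y\in Q .
$$
Call $g$ *log-supermodular* if $g\preceq g$. For smooth $g>0$ this means $(\log g)_{t\theta}\ge0$. The following facts are immediate from the definition.

* Two relations $\preceq$ can be multiplied.
* If $f\preceq g$ and $g>0$, then $f/g$ is decreasing.
* If $g$ is log-supermodular and $F\ge0$ is decreasing, then $Fg\preceq g$.

We use three classical theorems. For the first two, on spaces with a product measure, see Karlin–Rinott [18].

* **Ahlswede–Daykin.** If $f_i\ge0$ and $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$, then $\int f_1\int f_2\le\int f_3\int f_4$.
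* **FKG** [9]. Under a log-supermodular probability density, two decreasing functions have nonnegative covariance. In one variable this is Chebyshev's inequality.
* **Karlin–McGregor** [17]. The transition density $q$ of a one-dimensional diffusion, possibly killed at an endpoint, satisfies $q(x,y)q(x',y')\ge q(x,y')q(x',y)$ for $x\le x'$ and $y\le y'$.

**Lemma 3.1.** *$v$ is log-supermodular, that is, $w_{t\theta}\ge0$.*

*Proof.* On $M\times M$ put $v_{ij}=v(t_i,\omega_j)$, $U_{ij}=v_{ij}^{p-1}$ and
$$
D=v_{11}v_{22}-v_{12}v_{21},\qquad \Omega=\{|t_1|<t_2,\ \theta_1<\theta_2\}.
$$
We must show that $D\ge0$ in $\Omega$. We have $D=0$ on $\partial\Omega$, and
$$
(-\Delta_{M\times M}+2\lambda)D=(U_{12}+U_{21})D+(U_{11}+U_{22}-U_{12}-U_{21})\,v_{11}v_{22}.
$$
At a point of $\Omega$ where $D<0$, let $y=v_{12}v_{21}/v_{11}$. Then $v_{22}<y\le v_{21}$. From $(U_{11}-U_{12})(U_{11}-U_{21})\ge0$ we get $U_{11}+y^{p-1}\ge U_{12}+U_{21}$. Also
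$$
(y^{p-1}-U_{22})\,v_{22}\le(p-1)\int_{v_{22}}^y\xi^{p-1}d\xi\le(p-1)U_{21}(y-v_{22}).
$$
Since $v_{11}(y-v_{22})=-D$, it follows that $\mathcal AD\ge0$ at such a point, where
$$
\mathcal A=-\Delta_{M\times M}+2\lambda-U_{12}-pU_{21}.
$$
Hence $g=\max(-D,0)1_\Omega\in H^1_0(M\times M)$ satisfies $\langle\mathcal Ag,g\rangle\le0$.

The operator $\mathcal A$ is the sum of $L_0$ in the variables $(t_1,\omega_2)$ and $L$ in the variables $(t_2,\omega_1)$. Both forms are nonnegative on $g$, the second by Lemma 2.2, because $g$ vanishes for $t_2\le0$. So the first form vanishes on $g$, and $g=v(t_1,\omega_2)\,\tilde g(t_2,\omega_1)$ for some $\tilde g$. As $g=0$ for $|t_1|>t_2$, we get $g=0$. ∎

**Lemma 3.2.**

1. *$\Phi$ is log-supermodular, and $\Phi/v$ is decreasing.*
2. *$v/\cos\theta$ is decreasing. In particular $-w_\theta\ge\tan\theta$.*
3. *If $F$ is bounded and decreasing, then so are $e^{-\tau L}(F\Phi)/\Phi$ and $e^{-\tau L_0}(Fv)/v$ for every $\tau>0$.*

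*Proof.* On symmetric functions, the kernel $P$ of $e^{\tau\Delta}$ is a product of two one-dimensional transition densities. One is that of reflected Brownian motion. The other is that of the polar angle of spherical Brownian motion killed at $\pi/2$. By Karlin–McGregor,
$$
P(x,y)P(x',y')\le P(x\wedge x',y\wedge y')\,P(x\vee x',y\vee y').
$$
By Ahlswede–Daykin, $e^{\tau\Delta}$ therefore preserves $\preceq$.

The function $U$ is decreasing, and $U_{t\theta}=(p-1)U\big(w_{t\theta}+(p-1)w_tw_\theta\big)\ge0$. Hence $e^{\sigma U}\preceq e^{\sigma'U}$ for $\sigma\ge\sigma'\ge0$. Trotter's product formula now gives
$$
f\preceq g\ \Longrightarrow\ e^{\tau(\Delta+\sigma U)}f\preceq e^{\tau(\Delta+\sigma'U)}g\qquad(\sigma\ge\sigma'\ge0).
$$
Here and below, the relation passes to continuous $L^2_{\rm loc}$ limits through a.e. convergent subsequences.

For (1), take $f=g=v$ and $(\sigma,\sigma')=(p,p)$ or $(p,1)$, normalize, and let $\tau\to\infty$. For (2), do the same with $f=\cos\theta/\cosh t$, $g=\cos\theta$ and $(\sigma,\sigma')=(1,0)$. For (3), add a constant so that $F\ge0$, and use $F\Phi\preceq\Phi$ and $Fv\preceq v$. Boundedness follows from positivity of the semigroups. ∎

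## 4. Sign properties of a zero mode

Suppose $\Lambda_2=0$. Bounded decreasing functions span a dense subspace of $L^2(Q,\Phi^2)$. So there is such a function $F$ for which $F\Phi$ has a nonzero projection $\phi$ on $\ker L$. Subtracting a constant from $F$, we may assume $F\Phi\perp\Phi$. Then $e^{-\tau L}(F\Phi)\to\phi$ as $\tau\to\infty$, and Lemma 3.2 gives
$$
L\phi=0,\qquad \phi\ne0,\qquad \psi:=\phi/\Phi\ \text{ is decreasing}.
$$
This way of finding a monotone second eigenfunction is known for monotone Markov chains; see Nacu [21].

For $F\ge0$ define the mass $m(F)$ and the following averages of $\psi$:
$$
m(F)=\int Fv\Phi,\qquad \mathcal E(F)=\frac{\int Fv\phi}{m(F)},\qquad \mathcal E_\partial=\frac{\int_\partial v_\theta\phi_\theta}{\int_\partial v_\theta\Phi_\theta}.
$$

**Lemma 4.1.**

* (a) *If $k$ is decreasing and $kv^{p+1}\in L^1$, then $\int kv^p\phi\ge0$.*
* (b) $\int v\phi<0$.
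* (c) *Let $h$ be decreasing and let $\rho(t)\ge0$ be nondecreasing. If $\int hv^2<\int_\partial\rho v_\theta^2$, with both integrals absolutely convergent, then $\int hv\phi>\int_\partial\rho v_\theta\phi_\theta$.*
* (d) *If $F\ge0$ is nonincreasing in $t$ and $0<m(F)<\infty$, then $\mathcal E(F)\ge\mathcal E_\partial$.*

*Proof.* (a) Since $Lv=-(p-1)v^p$, we have $\int v^p\phi=0$. So $\psi$ has mean zero for the log-supermodular density $v^p\Phi$. Apply FKG, truncating if necessary.

(b) Both partial derivatives of $-1/U$ are negative in the interior of $Q$. So for any smooth $\eta$ with compact support there, $-1/U\pm\epsilon\eta$ is decreasing for small $\epsilon>0$. By (a), $-\int v\phi\ge\epsilon|\int\eta v^p\phi|$. Choose $\eta$ so that the last integral is nonzero.

(c) First let $h$ be bounded and decreasing, and put $y=e^{-\tau L_0}(hv)$. Since $L_0\phi=(p-1)U\phi$, Lemma 3.2 and (a) give
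$$
\frac d{d\tau}\int y\phi=-(p-1)\int\frac yv\,v^p\phi\le0 .
$$
Comparing $\tau=0$ with $\tau=\infty$, we obtain
$$
\int hv\phi\ge c_0\int hv^2,\qquad c_0=\frac{\int v\phi}{\int v^2}<0 .
$$
By truncation this holds for every decreasing $h$ with $hv^2\in L^1$. Apply it to the decreasing function $h-3\epsilon^{-3}\rho(t)1_{\{\theta>\pi/2-\epsilon\}}$ and let $\epsilon\to0$. This gives
$$
\int hv\phi-\int_\partial\rho v_\theta\phi_\theta\ \ge\ c_0\Big(\int hv^2-\int_\partial\rho v_\theta^2\Big)>0 .
$$

(d) The function $\psi$ extends to $\theta=\pi/2$ as $\phi_\theta/\Phi_\theta$, and $\psi(t,\theta)\ge\psi(t,\pi/2)$. For fixed $\theta$, the ratio
$$
\frac{(Fv\Phi)(t,\theta)}{(v_\theta\Phi_\theta)(t,\pi/2)}
$$
is nonincreasing in $t$, because $v$ and $\Phi$ are log-supermodular. Chebyshev's inequality gives $\int Fv\Phi\,\psi(t,\pi/2)\,dt\ge\mathcal E_\partial\int Fv\Phi\,dt$. Now integrate in $\theta$. ∎

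## 5. A differential Harnack inequality

In this section $\gamma=0$, so $\lambda=a^2$ and $\nu=1+a=n/2$. Put $\beta=\frac{1+a}{1+b}<1$.

**Lemma 5.1.** *On $Q$ we have $-w_t\ge\frac n2\tanh\beta t$.*

*Proof.* Let $f=\cosh\beta t$ and $\xi=-w_\theta\cot\theta$. By Lemmas 2.1 and 3.2, $\xi$ is bounded and $\xi\ge1$. Define
$$
Y=-f\sin\theta\,v_t,\qquad T=f'\sin\theta\,v,\qquad z=Y+f'\cos\theta\,v_\theta-bT=Y-(\xi+b)T .
$$
It suffices to show that $z\ge0$, since then $-w_t\ge(1+b)\beta\tanh\beta t$.

With $c_1=n-1-\beta^2$, the product rule gives
$$
\begin{aligned}
L'Y&=c_1Y+2f'\sin\theta\,v_{tt}+2f\cos\theta\,v_{t\theta},\\
L'(f'\cos\theta\,v_\theta)&=c_1f'\cos\theta\,v_\theta+2f'\sin\theta\,v_{\theta\theta}-2\beta^2f\cos\theta\,v_{t\theta},\\
L'T&=c_1T-(p-1)UT+2\beta^2Y+2\xi T .
\end{aligned}
$$
By (2.1), $v_{tt}+v_{\theta\theta}=(a^2-U+2a\xi)v$. By Lemma 3.1, $f\cos\theta\,v_{t\theta}\ge\xi Y$. Since $b(p-1)=2$, the terms containing $U$ cancel, and
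$$
\begin{aligned}
L'z&\ge c_1z+2\big[\xi-\beta^2(\xi+b)\big]Y+2\big[a^2+2a\xi-b\xi\big]T\\
&=c_2z+2\big[(\xi+a)^2-\beta^2(\xi+b)^2\big]T,
\end{aligned}
$$
where $c_2=n-1+2\xi-\beta^2(1+2\xi+2b)$. The last bracket is nonnegative because $\xi\ge1$ and $b>a$. Thus $L'z\ge c_2z$.

The positive function $y=-\sin\theta\,v_t$ satisfies
$$
L'y=(n-1)y+2\cos\theta\,v_{t\theta}\ge(n-1+2\xi)y .
$$
Hence the form of $L'-(n-1+2\xi)$ is nonnegative on functions with compact support in the interior of $Q$.

The function $z$ vanishes on the three sides of $Q$ and decays exponentially together with its gradient. So its negative part $z_-$ is the limit, in the form norm, of the compactly supported functions $(z+\epsilon)_-$. Therefore
$$
\int(n-1+2\xi)z_-^2\le\langle L'z_-,z_-\rangle\le\int c_2z_-^2 ,
$$
which forces $z_-=0$. ∎

Write $\langle f\rangle=\int fv^{p+1}\big/\int v^{p+1}$.

**Corollary 5.2.** *Let $\beta\le\alpha\le1$, $N=\frac{n^2}{2b\alpha^2}$ and $\delta=\frac{1+b}N$. Assume $N>2$ and $\delta\le1$. Then $(\cosh\alpha t-1+\delta)U$ is decreasing, and for every bounded $\kappa(\theta)\ge0$,*
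$$
\langle\kappa\cosh\alpha t\rangle\le\Big(1+\frac1{2(N-2)}\Big)\langle\kappa\rangle .
$$

*Proof.* By concavity, $\tanh\beta t\ge\frac\beta\alpha\tanh\alpha t$. So Lemma 5.1 gives $-(p+1)w_t\ge N\alpha\tanh\alpha t$. Since $\frac{p-1}{p+1}=\frac1{1+b}$,
$$
-\frac{U_t}U\ge\frac{\alpha\sinh\alpha t}{\delta\cosh\alpha t}\ge\frac{\alpha\sinh\alpha t}{\cosh\alpha t-1+\delta}.
$$
This proves the first claim. For fixed $\theta$, integration by parts gives
$$
\int(1+2\sinh^2\alpha t)\,v^{p+1}dt=-\frac{p+1}\alpha\int\sinh\alpha t\cosh\alpha t\;w_t\,v^{p+1}dt\ge N\int\sinh^2\alpha t\;v^{p+1}dt .
$$
The second claim follows from $\cosh\le1+\frac12\sinh^2$. ∎

## 6. Proof of Proposition 2.3

### Test functions

For $0\le\alpha\le1$ let $S_\alpha=\sin(\alpha\theta)/\alpha$, and set
$$
X_\alpha=\frac{\sinh\alpha t}\alpha\cos\alpha\theta\,\partial_t+S_\alpha\cosh\alpha t\,\partial_\theta,\qquad
z_\alpha=X_\alpha v+aS_\alpha\cot\theta\,\cosh\alpha t\;v .
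$$
For $\alpha=0$ this means $S_0=\theta$ and $X_0=t\partial_t+\theta\partial_\theta$. We use $\alpha>0$ only when $\gamma=0$. Then $\nu>1\ge\alpha$, so Lemma 2.1 justifies all integrations by parts below.

Put $r_\alpha=\cos\alpha\theta-S_\alpha\cot\theta$. We claim that $Lz_\alpha=(K_\alpha U+H_\alpha)v$, where
$$
\begin{aligned}
K_\alpha&=\cosh\alpha t\,\big(2\cos\alpha\theta-(2-s)S_\alpha\cot\theta\big),\\
H_\alpha&=2\cosh\alpha t\,\big(\gamma\cos\alpha\theta-a(a-1)\,r_\alpha/\sin^2\theta\big).
\end{aligned}\tag{6.1}
$$
Indeed, with $\Delta_2=\partial_t^2+\partial_\theta^2$, the function $W=\sin^a\theta\;v$ solves
$$
-\Delta_2W+\Big(\frac{a(a-1)}{\sin^2\theta}-\gamma\Big)W=\sin^{s-2}\theta\;W^p,
$$
and $X_\alpha W=\sin^a\theta\;z_\alpha$. The field $X_\alpha$ is holomorphic in $t+i\theta$, so $[\Delta_2,X_\alpha]=2\cosh\alpha t\cos\alpha\theta\,\Delta_2$. Applying $X_\alpha$ to the equation gives (6.1).

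We record some elementary facts. We have $(r_\alpha\sin\theta)'=(1-\alpha^2)S_\alpha\sin\theta$. Comparing with $(\sin^3\theta)'$, the monotone form of l'Hôpital's rule shows that $r_\alpha/\sin^2\theta$ is nonnegative and nondecreasing. Write
$$
r=r_0=1-\theta\cot\theta,\qquad E=\frac r{\sin^2\theta},\qquad j=\frac{r'}{\sin\theta}=\frac{\theta-\sin\theta\cos\theta}{\sin^3\theta}.
$$
By the same rule, $j$ increases from $2/3$ to $\pi/2$. Also $E=1-j\cos\theta$ increases from $1/3$ to $1$, so $j\cos\theta\le2/3$.

Finally, as a function of $x=\sin^2\theta$,
$$
E=\int_0^1\frac{y^2\,dy}{1-(1-y^2)x}.
$$
Cauchy–Schwarz gives $2E_x^2\le EE_{xx}$, so $1/E$ is concave in $x$. Its slope at $x=0$ is $-6/5$. Hence
$$
1/E+\sin^2\theta\quad\text{is decreasing.}\tag{6.2}
$$

### Two criteria

**Lemma 6.1.** *Let $z=X_0v+c(\theta)v$, where $c$ is smooth on the closed hemisphere and $c\ge1+a\theta\cot\theta$. Suppose $Lz=(F-G)v$, where $F\ge0$ is nonzero and nonincreasing in $t$. Suppose also that either $G=0$, or $G=G(\theta)>0$ is bounded and nondecreasing and $F/G$ is decreasing. Then $\Lambda_2\neq0$.*

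*Proof.* Suppose $\Lambda_2=0$. On $M$ we have $\operatorname{div}X_0=2+2a\theta\cot\theta\le2c$. The quotient $v/\Phi$ is nonconstant, and it is nondecreasing in each variable by Lemma 3.2. Therefore
$$
\int z\Phi\ge\frac12\int\Phi^2X_0(v/\Phi)>0 .
$$
Let $m_\partial=\frac\pi2\int_\partial v_\theta\Phi_\theta$. Formula (2.2) with $f=\Phi$ and with $f=\phi$ gives
$$
m(F)-m(G)-m_\partial=\Lambda_1\int z\Phi<0,\qquad m(F)\mathcal E(F)=m(G)\mathcal E(G)+m_\partial\mathcal E_\partial .
$$
Terms involving $G$ are omitted if $G=0$.

Let $\mathcal E_*=\max(\mathcal E(G),\mathcal E_\partial)$. By Lemma 4.1(b),(d) and FKG for the density $v\Phi$, we have $\mathcal E_*\le\mathcal E(1)<0$. By Lemma 4.1(d) and FKG for the density $Gv\Phi$, we have $\mathcal E(F)\ge\mathcal E_*$. Thus
$$
m(F)\mathcal E(F)\ge m(F)\mathcal E_*>(m(G)+m_\partial)\mathcal E_*\ge m(G)\mathcal E(G)+m_\partial\mathcal E_\partial ,
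$$
a contradiction. ∎

**Lemma 6.2.** *Let $\gamma=0$, let $z$ be a positive linear combination of functions $z_\alpha$, and write $Lz=(KU+H)v$ according to (6.1). Suppose there is a decreasing $k$, with $kv^{p+1}\in L^1$, such that*
$$
h:=(K-k)U+H\ \text{ is decreasing}\qquad\text{and}\qquad(1+b)\langle k\rangle>\langle K\rangle .
$$
*Then $\Lambda_2\ne0$.*

*Proof.* On $\partial M$ we have $z=\rho(t)v_\theta$, with $\rho>0$ nondecreasing for $t\ge0$. Since $\operatorname{div}X_\alpha=2\cosh\alpha t\,(\cos\alpha\theta+aS_\alpha\cot\theta)$, integration by parts gives $\int zv^p=-\frac1{p+1}\int Kv^{p+1}$. So (2.2) with $f=v$ yields
$$
\int hv^2-\int_\partial\rho v_\theta^2=\frac1{1+b}\int Kv^{p+1}-\int kv^{p+1}<0 .
$$
If $\Lambda_2=0$, then (2.2) with $f=\phi$ yields
$$
\int kv^p\phi+\Big(\int hv\phi-\int_\partial\rho v_\theta\phi_\theta\Big)=0 .
$$
This contradicts Lemma 4.1(a),(c). ∎

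### Verification of the criteria

**Case 1: assumption (iii).** Here $\lambda\le0$ and $b\ge a+1$. For $z=X_0v+bv$, a direct computation gives
$$
Lz=Fv,\qquad F=-2\lambda-2ar'w_\theta .
$$
The function $F$ is positive in the interior of $Q$, and it is nonincreasing in $t$ by Lemma 3.1. Lemma 6.1 applies with $G=0$.

**Case 2: assumption (ii).** Here $\gamma\ge0$ and $b\ge2a+1$. For $z=z_0+v$, (6.1) gives
$$
Lz=\big[F_0-2a(a-1)E\big]v,\qquad F_0=\tfrac2b(b-a-1+ar)U+2\gamma .
$$
If $n\le4$, then $a(a-1)\le0$, and Lemma 6.1 applies with $G=0$. If $n\ge5$, take $F=F_0$ and $G=2a(a-1)E$. By (6.2),
$$
\frac{F_0}E=\frac2b\Big[\frac{b-2a-1}E+a\Big(\frac1E+\sin^2\theta\Big)\Big]U+\frac{2\gamma}E
$$
is decreasing, so Lemma 6.1 applies again.

It remains to treat $\gamma=0$ with $a<b\le2a+1=n-1$.

**Case 3: $\gamma=0$, $n\ge4$, $a<b\le n-1$.** Take $z=z_\alpha$ with $\alpha^2=a/b$. Since $1\le a<b$ and $(1+x)^2/x$ increases on $[1,\infty)$, we have $\beta\le\alpha<1$. In Corollary 5.2,
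$$
N=\frac{n^2}{n-2}\ge8,\qquad \delta=\frac{(n-2)(1+b)}{n^2}<1 .
$$
We have $K_\alpha=\kappa(\theta)\cosh\alpha t$, where
$$
\kappa=2\cos\alpha\theta-2\alpha^2S_\alpha\cot\theta,\qquad \kappa'=-2\alpha^2r_\alpha\cot\theta\le0,\qquad \kappa(\pi/2)>0 .
$$
Also $H_\alpha$ is decreasing, because $a\ge1$. Hence both
$$
k=(1-\delta)\kappa\qquad\text{and}\qquad h=\kappa\,(\cosh\alpha t-1+\delta)U+H_\alpha
$$
are decreasing. The quantity $(1+b)(1-\delta)$ is concave in $b$. It equals $\frac{n+2}4$ at $b=a$ and $2$ at $b=n-1$. Thus
$$
(1+b)\langle k\rangle\ge\tfrac32\langle\kappa\rangle>\tfrac{13}{12}\langle\kappa\rangle\ge\langle K_\alpha\rangle ,
$$
and Lemma 6.2 applies.

**Case 4: $\gamma=0$, $n=3$, $\frac12<b\le2$.** Here $s=2-1/b$, $p\ge2$, and
$$
K_0=s+r/b,\qquad H_0=E/2,\qquad K_1=s\cosh t\cos\theta,\qquad H_1=0 .
$$
Put $k_*=-j\cos\theta/(2U)$, so that $H_0-k_*U=\frac12$. The function $U/\cos\theta=(v/\cos\theta)^{p-1}\cos^{p-2}\theta$ is decreasing, so $k_*$ is decreasing. From $j\cos\theta\le\frac23$ and $\int v^{p+1}\ge\frac94\int v^2$ we get
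$$
\langle k_*\rangle\ge-\tfrac4{27}.
$$
Since $v/\cos\theta$ is decreasing, Chebyshev's inequality for the weight $\cos^{p+1}\theta\sin\theta$ gives
$$
\langle r\rangle\le\langle1-\cos\theta\rangle\le\frac1{p+3}=\frac b{4b+2}<\frac14 .
$$

*Suppose $\frac{11}{10}\le b\le2$.* Take $z=z_0$ and $k=s-\frac13+k_*$. Then $h=(\frac13+\frac rb)U+\frac12$. This is decreasing, because $r'\le\frac23\tan\theta$ and $U_\theta\le-\frac2b\tan\theta\;U$. Moreover
$$
(1+b)\langle k\rangle-\langle K_0\rangle\ge2b-1-\frac{13}{27}(1+b)-\frac1{4b+2}.
$$
The right side increases with $b$, and it equals $\frac{17}{90}-\frac5{32}>0$ at $b=\frac{11}{10}$. Lemma 6.2 applies.

*Suppose $\frac12<b\le\frac{11}{10}$.* Take $z=z_0+\frac4sz_1$, so that $K=s+\frac rb+4\cosh t\cos\theta$. Use Corollary 5.2 with $\alpha=1$, $N=\frac9{2b}$ and $\delta=\frac29b(1+b)$. Put
$$
k=s+\frac rb+4(1-\delta)\cos\theta+k_* .
$$
Then $h=4\cos\theta\,(\cosh t-1+\delta)U+\frac12$ is decreasing. The concave function $4b(1-\delta)$ is at least $\frac53>\frac\pi2$ at both ends of $[\frac12,\frac{11}{10}]$. Since $r'\le\frac\pi2\sin\theta$, it follows that $k$ is decreasing. Finally, with $c=4\langle\cos\theta\rangle\in[3,4]$,
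$$
(1+b)\langle k\rangle-\langle K\rangle\ge2b-1-\frac4{27}(1+b)+c\,\Xi(b),\qquad
\Xi(b)=b-\frac29b(1+b)^2-\frac b{9-4b}.
$$
For each fixed $c\in[3,4]$ the right side is concave in $b$, so it suffices to check the endpoints. At $b=\frac12$ it is at least $-\frac29+\frac{15}{28}>0$. At $b=\frac{11}{10}$ we have $\Xi=\frac{11}{500}-\frac{11}{46}>-0.22$, so it exceeds $\frac89-0.88>0$. Lemma 6.2 applies.

This proves Proposition 2.3. ∎

## 7. Uniqueness and stability

We use the following compactness fact: a set of nonnegative symmetric decreasing functions that is bounded in $H^1_0(M)$ is precompact in $L^{p+1}$. Indeed, on $I_k=\{k<t<k+1\}$, monotonicity gives $\int_{I_k}f^{p+1}\le C/k$. So by Sobolev's inequality,
$$
\int_{t>l}f^{p+1}\le C\sup_{k\ge l}\|f\|_{L^{p+1}(I_k)}^{p-1}\,\|f\|_{H^1}^2\longrightarrow0
$$
uniformly as $l\to\infty$. Rellich's theorem gives compactness on bounded sets.

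**Lemma 7.1.** *Fix $p<1+2/n$. If $\gamma$ is close enough to $n^2/4$, then (2.1) has at most one symmetric solution.*

*Proof.* Let $\nu\le1$, $V=\nu^{-b}v(t/\nu,\omega)$ and $B=-\Delta_{S^{n-1}_+}-(n-1)$. Then $B\ge0$, its kernel is $\mathbb R\cos\theta$, and
$$
-V_{tt}+V+\nu^{-2}BV=V^p. \tag{7.1}
$$
Constants below do not depend on $\nu$. Testing with $V$ gives $\int V^2\le\int V^{p+1}$ and $c\le\|V\|_{H^1}^2\le C\int V^{p+1}$.

We first bound $V$, in the spirit of Brezis–Turner [3]. By Lemma 2.2,
$$
0\le\langle L(tv),tv\rangle=\int v^2-(p-1)\int t^2v^{p+1}.
$$
After rescaling, this gives $(p-1)\int t^2V^{p+1}\le\int V^{p+1}$. So a fixed set $I=\{|t|\le T\}$ carries half of $\int V^{p+1}$.

Testing (7.1) with $\eta=\cos\theta/\cosh t$ gives $\int V^p\eta\le2\int V\eta$, and hence $\int V\eta\le C$ by Jensen's inequality. As $V$ decreases in $\theta$, we get $\int_IV\le C$. Interpolating between $L^1$ and $L^{2n/(n-2)}$,
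$$
\|V\|_{H^1}^2\le C\int_IV^{p+1}\le C\|V\|_{H^1}^{2np/(n+2)} .
$$
The last exponent is less than $2$, so $V$ is bounded in $H^1$.

Write (7.1) as $V=G_\nu V^p$, with $G_\nu=(-\partial_t^2+1+\nu^{-2}B)^{-1}$. Let $G_0=(1-\partial_t^2)^{-1}\Pi$, where $\Pi$ is the angular projection on $\cos\theta$. As $\nu\to0$, $G_\nu\to G_0$ in operator norm on $L^2$. The $G_\nu$ are also uniformly bounded from $L^{2n/(n+2)}$ to $L^{2n/(n-2)}$. By interpolation, $G_\nu\to G_0$ in operator norm from $L^{(p+1)/p}$ to $L^{p+1}$.

By compactness, as $\nu\to0$ all symmetric solutions converge in $L^{p+1}$ to $V_0=A(t)\cos\theta$. Here $A$ is the unique positive even $H^1$ solution of $-A''+A=c_pA^p$, and $c_p>0$ is defined by $\Pi(\cos^p\theta)=c_p\cos\theta$. The decaying solutions of the linearization of this ODE are the multiples of the odd function $A'$. By the Fredholm alternative, $\mathrm{Id}-pG_0V_0^{p-1}$ is invertible on symmetric functions in $L^{p+1}$.

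Two solutions satisfy $V-\tilde V=G_\nu Z(V-\tilde V)$, where the difference quotient $Z$ of the nonlinearity tends to $pV_0^{p-1}$ in $L^{(p+1)/(p-1)}$. Hence $V=\tilde V$ for small $\nu$. ∎

**Proof of Theorem 1.** An extremal exists [14, Prop. 1.2], so there is a solution of Morse index one. Any such solution has $\Lambda_2>0$ by Proposition 2.3. Lemma 2.2 then gives $\ker L=\mathbb Rv_t$, which is the nondegeneracy statement.

For uniqueness, move the parameters along the following path. First decrease $p$ to $\min(p,1+1/n)$ with $\gamma$ fixed. Then increase $\gamma$ towards $n^2/4$ with $p$ fixed. On the first leg the original assumption (i), (ii) or (iii) persists. On the second leg (ii) holds.

The map $(v,\gamma,p)\mapsto(-\Delta+\lambda)v-v_+^p$ is $C^1$ from symmetric $H^1_0$ functions to $H^{-1}$. By the implicit function theorem, a solution with $\Lambda_2>0$ lies on a locally unique $C^1$ branch along the path. The solutions on it are nonzero, hence positive. By continuity and Proposition 2.3, $\Lambda_2>0$ along the whole branch.

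We claim that the branch is bounded on compact parts of the path. Let
$$
J=\|v\|^2/\|v\|_{p+1}^2=\|v\|_{p+1}^{p-1}.
$$
Since $v$ is a critical point of this quotient, the derivative of $J$ along the branch is its partial derivative in the parameter. So $J$ decreases on the second leg. On the first leg,
$$
\frac d{dp}\log J=-2\,\partial_q\log\|v\|_q\Big|_{q=p+1}.
$$
The function $\log\|v\|_q$ is convex in $1/q$, and $\|v\|_2+\|v\|_{2n/(n-2)}\le CJ^{1/2}\|v\|_{p+1}$. Bounding the derivative by the slopes of the two chords gives $|\frac d{dp}\log J|\le C(1+|\log J|)$. Gronwall's lemma proves the claim.

Suppose the branch stopped at some point of the path. By compactness and the equation, a subsequence would converge in $H^1$ to a solution at that point, nonzero by Sobolev's inequality. This solution has $\Lambda_2\ge0$, hence $\Lambda_2>0$, so the branch continues through it. Thus the branch exists along the entire path.

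By local uniqueness, branches starting from two distinct symmetric solutions never meet. This contradicts Lemma 7.1. ∎

**Proof of Corollary 2.** We follow Bianchi–Egnell [2], working on $M$. In the norm $\|\cdot\|$, the form of $L$ is the identity minus a compact operator. It has index one and kernel $\mathbb Rv_t$, and $v$ is its negative eigenvector. So it is coercive on the orthogonal complement of $v$ and $v_t$. For $g$ in that complement,
$$
\|v+g\|^2-\mu_{\gamma,s}\|v+g\|_{p+1}^2=\langle Lg,g\rangle+o(\|g\|^2).
$$
Projecting on the nearest extremal, we obtain the inequality for unit vectors $f$ close to the set of extremals.

Since $p$ is subcritical, normalized minimizing sequences are precompact up to translations in $t$ (Lions [20]). So the left side is bounded below by a positive constant on the remaining unit vectors. Homogeneity completes the proof. ∎

## 8. Proof of Theorem 3

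Let $n=3$, $s=0$, $\mu=\mu_{\gamma,0}$, and let $\mathcal S=\frac34|S^3|^{2/3}$ be the Sobolev constant. By [14, Prop. 1.2], there is no extremal if $\gamma\le0$, and there is one if $\mu<\mathcal S$. Assume $0<\gamma<9/4$.

**Step 1: if $\mu$ is attained, then $\mu<\mathcal S$.** This is the second variation argument of [7]. Let $u$ be an extremal with $\int u^6=1$. Hersch's balancing lemma [16] provides a conformal diffeomorphism $F:\mathbb R^3\cup\{\infty\}\to S^3\subset\mathbb R^4$ with $\int u^6F=0$. The second variation in the direction $uF_i$ gives $4\mu\int u^6F_i^2\le\int u^2|\nabla F_i|^2$. Summing over $i$ and using Hölder's inequality,
$$
4\mu\le\Big(\int_{\mathbb R^3_+}|\nabla F|^3\Big)^{2/3}<\Big(\int_{\mathbb R^3}|\nabla F|^3\Big)^{2/3}=3|S^3|^{2/3}=4\mathcal S .
$$

**Step 2: reduction to the mass.** Let $\mathcal G_\gamma$ be the minimal Green function of $-\Delta-\gamma|x|^{-2}$ on $\mathbb R^3_+$. Its mass is
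$$
R_\gamma(x)=\lim_{y\to x}\Big(\mathcal G_\gamma(x,y)-\frac1{4\pi|x-y|}\Big).
$$
Druet's theorem [7] concerns a coercive operator $-\Delta+q$, with $q$ smooth and bounded, on a smooth bounded domain of $\mathbb R^3$. It states that the infimum of the associated Sobolev quotient is less than $\mathcal S$ if and only if the mass is positive at some point.

Exhaust $\mathbb R^3_+$ by smooth, compactly contained domains. Their infima decrease to $\mu$. Their Green functions increase to $\mathcal G_\gamma$, and the differences are positive solutions with a removable singularity. By Harnack's inequality the masses increase to $R_\gamma$. Therefore $\mu<\mathcal S$ if and only if $R_\gamma$ is positive somewhere.

**Step 3: computation of the mass.** The function $R_\gamma$ is homogeneous of degree $-1$, and $R_0=-1/(8\pi x_1)$. Let $k_\tau(d)$ be the heat kernel of $S^2$ at distance $d$; it is a decreasing function of $d$ (see [15]). On the cylinder, $\mathcal G_\gamma$ is the kernel of $\int_0^\infty e^{(\gamma-1/4)\tau}e^{\tau\Delta}d\tau$. For $|x|=1$, the method of images gives
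$$
R_\gamma(x)=-\frac1{8\pi\cos\theta}+\int_0^\infty\frac{(e^{\gamma\tau}-1)e^{-\tau/4}}{\sqrt{4\pi\tau}}\,\big[k_\tau(0)-k_\tau(\pi-2\theta)\big]\,d\tau .
$$
This is largest at $\theta=0$, where the bracket equals $\sum_{l\text{ odd}}\frac{2l+1}{2\pi}e^{-l(l+1)\tau}$. Using $\int_0^\infty e^{-c^2\tau}(4\pi\tau)^{-1/2}d\tau=\frac1{2c}$, we find
$$
2\pi R_\gamma(e_1)=-\frac14+\sum_{l\text{ odd}}\Big[\Big(1-\frac{4\gamma}{(2l+1)^2}\Big)^{-1/2}-1\Big].
$$
The right side is continuous and increases strictly from $-\frac14$ to $+\infty$ on $(0,9/4)$. It is positive exactly when $\gamma>\gamma_*$. ∎
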